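# Irreducible maps with several boundaries: arbitrary degrees and arbitrary genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain a closed formula for the generating function of $d$-irreducible planar maps with several boundaries, for every $d$ and with no parity condition on the degrees. It contains the bipartite formula of Bouttier and Guitter and, at $d=0$, extends the Collet–Fusy formula to all planar maps. A companion formula counts essentially $d$-irreducible maps of any genus. As an application, we show that such maps without leaves are counted by quasi-polynomials in the face degrees, in which $d$ enters polynomially through $(-1)^d(2d+1)$. We finally constrain the non-contractible cycles as well, and prove that the generating functions for bounded degrees are algebraic in every genus. This covers the simple triangulations of any orientable surface.

## 1. Introduction

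Bouttier and Guitter [1] enumerated $d$-irreducible maps with several boundaries under three restrictions: the maps are planar, they are bipartite, and $d$ is even. The purpose of this paper is to lift these restrictions. We rely on the planar substitution of [2] and on the known generating functions of unconstrained maps [3,4], which are stated in sections 2.1 and 2.2.

A *map* of genus $g$ is a graph cellularly embedded in the closed oriented surface of genus $g$, up to orientation-preserving homeomorphism. Loops and multiple edges are allowed. A map with $r$ *boundaries* has $r$ distinct labelled faces, each with a marked corner, and its other faces are called *inner*. A *cycle* is a simple closed path, and the *girth* is the smallest length of a cycle.

Fix $d\ge1$. A map is *$d$-irreducible* if it has no cycle shorter than $d$ and each cycle of length $d$ is the contour of a face. It is *essentially $d$-irreducible* if its universal cover has this property. The two notions agree on the sphere. We give a weight $x_n$ to each inner face of degree $n$, and set
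$$z=x_d,\qquad y=x_{d+1},\qquad \partial_n=\partial/\partial x_n .$$
For boundaries of degrees $n_1,\dots,n_r\ge d$, we write $F^{(d)}_{g;n_1,\dots,n_r}$ for the generating function of essentially $d$-irreducible maps of genus $g$, and $\bar F^{(d)}_{g;n_1,\dots,n_r}$ for that of $d$-irreducible ones. Essentially $d$-irreducible maps without boundary, weighted by $1/|\mathrm{Aut}|$, have generating function $\mathcal F^{(d)}_g$. Adding a boundary amounts to applying $n\partial_n$. We drop the superscript $(d)$ for unconstrained maps. We drop the index $g$ for planar maps, and in the planar irreducible case we always assume $n_1>d$.

Since [1], Budd [5] has treated essentially irreducible maps of any genus when $d$ and all face degrees are even. He showed that those without leaves are counted by polynomials. Bouttier, Guitter and Manet [6] gave a bijective derivation in the planar case, again for even degrees. With odd degrees allowed, results are known for planar maps with at most two boundaries [2], for $d=0$ [3,7–10], and for two families of toroidal triangulations [11,12].

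Our main formula is eq. (2.23), which gives $F^{(d)}_{n_1,\dots,n_r}$ with no parity assumption. Its counterpart in higher genus is eq. (2.24). In section 3 we deduce the extension of Budd's polynomiality theorem to all $d$ and all degrees. In section 4 we prove that, for bounded face degrees, $\bar F^{(d)}_{g;n_1,\dots,n_r}$ is a rational function of the weights and of the two algebraic series which govern the planar case. To our knowledge, algebraicity was not known even for simple triangulations of the torus.

## 2. Generating functions for $d$-irreducible maps

### 2.1. The starting point: unconstrained maps

We may bound the face degrees by an arbitrarily large integer, so that $V'(x)=x-\sum_{n\ge1}x_nx^{n-1}$ is a polynomial. Let $W(x)=\sum_{n\ge0}F_nx^{-n-1}$, with $F_0=1$, and set
$$x(u)=u+S+R/u,\qquad P_k(n)=[u^k]\,x(u)^n,\qquad w_k=[u^{-k}]\,V'(x(u)).\tag{2.1}$$
The series $R$ and $S$ have constant terms $1$ and $0$, and are determined by $w_0=0$ and $w_1=1$. Functions of $x$ or $u$ are expanded at infinity. It is classical [3, ch. 3], [10] that
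$$W(x(u))=\sum_{k\ge1}w_ku^{-k},\qquad F_{m,n}=\sum_{k\ge1}kR^kP_k(m)P_k(n).\tag{2.2}$$
Since $x(u)=x(R/u)$, we also have
$$V'(x(u))=\sum_{k\ge1}w_k\big(u^{-k}+(u/R)^k\big).\tag{2.3}$$

We normalize the Chebyshev polynomials by $T_k(v+v^{-1})=v^k+v^{-k}$ and $U_{k-1}(v+v^{-1})=(v^k-v^{-k})/(v-v^{-1})$, so that
$$\frac{T_k(x)}{\sqrt{x^2-4}}=U_{k-1}(x)+2x^{-k-1}+O(x^{-k-2}).\tag{2.4}$$
Put $\gamma=\sqrt R$, $a_\pm=S\pm2\gamma$, $\sigma=(x-a_+)(x-a_-)$ and $\hat x=(x-S)/\gamma$. Then (2.2) and (2.3) give
$$Y:=2W-V'=-R^{-1}M(\hat x)\sqrt\sigma,\qquad M(\xi)=\sum_{k\ge1}\gamma^{1-k}w_kU_{k-1}(\xi).\tag{2.5}$$
The *moments* are
$$M_j^\pm=[\eta^j]\,M(\pm(2+\eta))=\sum_{k\ge1}(\pm\gamma)^{1-k}\binom{k+j}{2j+1}w_k .\tag{2.6}$$
By [4] and [3, ch. 3], we have for $g\ge1$
$$\mathcal F_g=\mathcal P_g(M_0^\pm,M_1^\pm,\dots),\qquad \mathcal P_1=-\tfrac1{24}\log(M_0^+M_0^-).\tag{2.7}$$
For $g\ge2$, $\mathcal P_g$ is a universal polynomial over $\mathbb Q$ in $1/M_0^\pm$ and the $M_j^\pm$, symmetric under the exchange of $+$ and $-$. In each of its monomials, the indices $j$ add up to at most $3g-3$.

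### 2.2. The substitution

Let $G_j$ count rooted planar maps of girth $j$ and outer degree $j$. It has no constant term and its coefficient of $x_j$ is $1$, so that $x_j\mapsto G_j$ is invertible. It is shown in [2, sect. 3] that
$$F_n^{(j-1)}\big|_{x_{j-1}=0}=F_n^{(j)}\big|_{x_j\to G_j},\tag{2.8}$$
where the left-hand side is $F_n$ for $j=1$. Inverting these relations for $j=1,\dots,d$ produces series $X_1,\dots,X_d$ without constant term. The substitution $x_j\to X_j$, $j\le d$, turns $F_n$ into $F_n^{(d)}$ for $n>d$. For $n\le d$ only trees and the $d$-gon survive [2], which means that after substitution
$$W(x)=\omega(x)+zx^{-d-1}+O(x^{-d-2}),\qquad \omega(x)=\tfrac12\big(x-\sqrt{x^2-4}\big).\tag{2.9}$$

Let us show that (2.8) also holds for $\mathcal F_g$, $g\ge1$, so that *the same substitution turns $\mathcal F_g$ into $\mathcal F_g^{(d)}$*. This is due to Budd [5] for even degrees. We argue by submodularity, as is done on the torus in [11].

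Take a map whose universal cover has girth at least $j$. For a finite non-empty set $A$ of faces of the cover, let $\partial A$ be the set of edges with exactly one side in $A$. It is a non-empty edge-disjoint union of cycles. Hence $|\partial A|\ge j$, with equality exactly when $A$ is the inside of a cycle of length $j$, which we call a *$j$-disk*. We have
$$|\partial(A\cup A')|+|\partial(A\cap A')|\le|\partial A|+|\partial A'|,\tag{2.10}$$
so the union of two $j$-disks sharing a face is a $j$-disk. There are finitely many $j$-disks up to deck transformations. Each therefore lies in a maximal one, and distinct maximal ones share no face. No non-trivial deck transformation preserves one of them. Erasing their interiors thus defines an essentially $j$-irreducible map of genus $g$, the *core*.

Conversely, fill each $j$-valent face of an essentially $j$-irreducible map with a map counted by $G_j$. If a set $A$ meets a filled face $A'$ of the cover, then $|\partial(A\cap A')|\ge j=|\partial A'|$, whence $|\partial(A\cup A')|\le|\partial A|$. We may thus enlarge $A$ to a union of original faces without increasing $|\partial A|$. The new cover therefore has girth at least $j$, and its maximal $j$-disks are the filled faces. The two constructions are inverse to each other and compatible with isomorphisms, which proves the claim.

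### 2.3. Planar maps with two boundaries

From now until section 4, $R$, $S$, $w_k$, $Y$ and $M$ denote the substituted series. Eq. (2.9) determines $w_k$ for small $k$, while $X_1,\dots,X_d$ do not contribute to (2.1) for large $k$:
$$\begin{aligned}w_k&=[u^{-k}]\,\omega(x(u))+z\,\delta_{k,d+1}&&(k\le d+1),\\ w_k&=R\,\delta_{k,1}-R^k\sum_{n>d}x_nP_k(n-1)&&(k\ge d).\end{aligned}\tag{2.11}$$
Introduce the following polynomials in $R$ and $S$, where $n>d$:
$$c_k=[u^{-k}]\big(\omega(x(u))-x(u)\big),\qquad \alpha_n=P_d(n-1),\qquad \beta_n=R^{d+1}P_{d+1}(n-1).\tag{2.12}$$
We also set $(\alpha_d,\beta_d)=(0,1)$, and note that $(\alpha_{d+1},\beta_{d+1})=(1,0)$. Equating the two lines of (2.11) at $k=d+1$ and $k=d$ gives a form of the system of [2]:
$$c_{d+1}+\sum_{n\ge d}x_n\beta_n=0,\qquad R^{-d}c_d+\sum_{n\ge d}x_n\alpha_n=0.\tag{2.13}$$
To first order at $(R,S)=(1,0)$, $c_k$ equals $-S$ for even $k$ and $1-R$ for odd $k$, because $\omega'(u+u^{-1})-1=-1/(1-u^{-2})$. The Jacobian of (2.13) is thus invertible, and the system determines $R$ and $S$. Differentiating it shows that every function $\phi$ of $R$ and $S$ obeys
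$$\partial_n\phi=\beta_n\phi_z+\alpha_n\phi_y,\tag{2.14}$$
where the subscripts $z$ and $y$ denote derivatives.

Let $\partial$ be any of the $\partial_n$, and put $\theta_k=\sum_{m}P_k(m)\,\partial X_m/m$, with $X_m=x_m$ for $m>d$. By (2.2), applying $\partial$ to the substituted $F_m$ gives $\sum_kkR^kP_k(m)\theta_k$. The matrix $P_k(m)$ is unitriangular, so (2.9) forces $\theta_k=0$ for $k<d$ and $dR^d\theta_d=\partial z$. For $m,n>d$ we recover the formulas of [2]
$$\partial_zF^{(d)}_m=P_d(m),\qquad F^{(d)}_{m,n}=\sum_{k>d}kR^kP_k(m)P_k(n).\tag{2.15}$$

We need the derivatives of $\Omega_{m,n}=F^{(d)}_{m,n}/(mn)$. With $p_k=P_k(m-1)$, the definition (2.1) yields
$$\begin{gathered}\partial_SP_k(m)=mp_k,\qquad \partial_RP_k(m)=mp_{k+1},\\ kP_k(m)=m(p_{k-1}-Rp_{k+1}),\qquad \partial_R\big(R^kP_k(m)\big)=mR^{k-1}p_{k-1}.\end{gathered}\tag{2.16}$$
Put also $q_k=P_k(n-1)$ and $b_k=R^k(p_kq_{k-1}+p_{k-1}q_k)$. The $k$-th term of $\Omega_{m,n}$ has $R$-derivative $R^{k-1}p_{k-1}q_{k-1}-R^{k+1}p_{k+1}q_{k+1}$ and $S$-derivative $b_k-b_{k+1}$. Both sums telescope:
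$$\partial_R\Omega_{m,n}=R^{-d-1}\beta_m\beta_n+R^d\alpha_m\alpha_n,\qquad \partial_S\Omega_{m,n}=\alpha_m\beta_n+\beta_m\alpha_n .\tag{2.17}$$
This remains true for $n=d$, where $\Omega_{m,d}=P_d(m)/m$.

Let $\rho=-R^{-d}/d$ and $\tilde\rho=R^{d+1}/(d+1)$. Inserting (2.17) in $\partial_y\Omega_{m,d}=\partial_z\Omega_{m,d+1}$, for $m=d+1$ and then $m=d+2$, we find
$$\tilde\rho_z=S_y,\qquad \rho_y=S_z.\tag{2.18}$$
Finally, (2.16) gives $\partial_S\beta_n=R^{d+1}\partial_R\alpha_n$ and $\partial_R\beta_n=R^d\partial_S\alpha_n$. In terms of $\{f,h\}=f_zh_y-f_yh_z$, these imply
$$\{\rho,\beta_n\}+\{S,\alpha_n\}=0,\qquad \{\tilde\rho,\alpha_n\}+\{S,\beta_n\}=0.\tag{2.19}$$
Eqs. (2.14) and (2.17)–(2.19) are invariant under the *mirror symmetry* $(z,\beta,\rho)\leftrightarrow(y,\alpha,\tilde\rho)$.

### 2.4. A formula for planar maps with $r\ge3$ boundaries

For functions $f,h,\phi$ of $R$ and $S$, define
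$$K(f,h;\phi)=fh\,\phi_{zy}+f_yh\,\phi_z+fh_z\,\phi_y.\tag{2.20}$$
This is the combination which appears in two-variable Lagrange inversion [13]. Since $\partial_n$ commutes with $\partial_z$ and $\partial_y$, eq. (2.14) gives
$$\begin{aligned}\partial_n(f\phi_z)&=\partial_z(f\beta_n\phi_z)+K(f,\alpha_n;\phi),\\ \partial_nK(f,h;\phi)&=\partial_zK(f\beta_n,h;\phi)+\partial_yK(f,h\alpha_n;\phi).\end{aligned}\tag{2.21}$$
Indeed, dropping the index $n$, both sides of the first line expand to $\partial_z(f\beta\phi_z)+\alpha\,\partial_y(f\phi_z)+f\alpha_z\phi_y$. Both sides of the second expand to $\partial_z(\beta K+fh\beta_y\phi_z)+\partial_y(\alpha K+fh\alpha_z\phi_y)$.

For $I\subset[r]=\{1,\dots,r\}$, write $\alpha_I=\prod_{i\in I}\alpha_{n_i}$ and $\beta_I=\prod_{i\in I}\beta_{n_i}$. Set
$$B_r=\beta_{[r]}\,\rho_z+S_z\sum_{i=1}^r\alpha_{n_i}\beta_{[r]\setminus i},\qquad A_r=\alpha_{[r]}\,\tilde\rho_y+S_y\sum_{i=1}^r\beta_{n_i}\alpha_{[r]\setminus i}.\tag{2.22}$$
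Eqs. (2.14), (2.17) and (2.18) give at once $\partial_{n_3}\Omega_{n_1,n_2}=B_3+A_3$.

Now add a boundary of degree $n=n_{r+1}$. We have $B_{r+1}=\beta_nB_r+\alpha_n\beta_{[r]}\rho_y$, so the first line of (2.21) yields
$$\partial_nB_r-\partial_zB_{r+1}-\sum_{i=1}^rK(\beta_{[r]\setminus i},\alpha_{n_i}\alpha_n;S)=\alpha_n\sum_{i=1}^r\beta_{[r]\setminus i}\big(\{\rho,\beta_{n_i}\}+\{S,\alpha_{n_i}\}\big).$$
The right-hand side vanishes by (2.19). Thus $\partial_nB_r$ supplies $\partial_zB_{r+1}$, together with the terms $K(\beta_I,\alpha_J;S)$ for which $J$ is a pair containing $r+1$ and $I$ is its complement. By mirror symmetry, $\partial_nA_r$ supplies $\partial_yA_{r+1}$ and the terms for which $I$ is such a pair. The second line of (2.21) adds $r+1$ to either block of an existing term. By induction on $r$, we obtain our main formula
$$\boxed{\;\frac{F^{(d)}_{n_1,\dots,n_r}}{n_1\cdots n_r}=\partial_z^{\,r-3}B_r+\partial_y^{\,r-3}A_r+\sum_{\substack{I\sqcup J=[r]\\|I|,|J|\ge2}}\partial_z^{|I|-2}\,\partial_y^{|J|-2}\,K(\beta_I,\alpha_J;S)\;}\tag{2.23}$$
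*valid for all $d\ge1$, $r\ge3$, $n_1>d$ and $n_2,\dots,n_r\ge d$, with $R$ and $S$ given by (2.13).*

Suppose that $d=2b$, that $n_i=2j_i$, and that all odd weights other than $y$ vanish. Then $S$ and the $\alpha_{n_i}$ are odd in $y$. At $y=0$, every term containing a factor $\alpha$ therefore vanishes, as it has more such factors than $y$-derivatives acting on them. Only $\partial_z^{r-3}(\beta_{[r]}\rho_z)$ is left, with $\beta_{2j}=\binom{2j-1}{j+b}R^{j+b}$. This is the formula of [1].

### 2.5. Higher genus

Insert in (2.6) the first line of (2.11) for $k\le d$ and the second for $k>d$. By section 2.2, eq. (2.7) becomes
$$\mathcal F_g^{(d)}=\Psi_g(R,S;x_{d+2},x_{d+3},\dots),$$
where $\Psi_g$ does not depend explicitly on $z$ or $y$. Let $D_n$ be the derivative in $x_n$ at fixed $R$ and $S$, and let $D_L=\prod_{i\in L}D_{n_i}$. For non-empty $I$ and $J$, put
$$\begin{gathered}\mathcal L_{\emptyset,\emptyset}\phi=\phi,\qquad \mathcal L_{I,\emptyset}\phi=\partial_z^{|I|-1}(\beta_I\phi_z),\qquad \mathcal L_{\emptyset,J}\phi=\partial_y^{|J|-1}(\alpha_J\phi_y),\\ \mathcal L_{I,J}\phi=\partial_z^{|I|-1}\partial_y^{|J|-1}K(\beta_I,\alpha_J;\phi).\end{gathered}$$
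If $\phi$ depends explicitly on $x_{d+2},x_{d+3},\dots$, then (2.14) acquires the extra term $D_n\phi$. Together with (2.21) and its mirror image, this gives in all cases
$$\partial_{n_i}\mathcal L_{I,J}\phi=\mathcal L_{I\cup i,J}\phi+\mathcal L_{I,J\cup i}\phi+\mathcal L_{I,J}D_{n_i}\phi .$$
Hence, *for $g\ge1$ and all $n_i\ge d$*,
$$F^{(d)}_{g;n_1,\dots,n_r}=n_1\cdots n_r\sum_{I\sqcup J\sqcup L=[r]}\mathcal L_{I,J}\,D_L\Psi_g .\tag{2.24}$$

On the torus the moments can be eliminated. By (2.5) and (2.9), $\sqrt\sigma\,\partial_zY$ is a polynomial in $x$ of degree at most $d$, and the negative powers of $x$ in $\partial_zY$ start with $2x^{-d-1}$. Expanding this polynomial on the $T_k(\hat x)$ and using (2.4), we see that it equals $\gamma^{-d}T_d(\hat x)$. Evaluating it at $x=a_\pm$ gives $M_0^\pm\,\partial_za_\pm=(\pm1)^{d+1}\gamma^{1-d}$, so that
$$\mathcal F_1^{(d)}=\frac1{24}\log\Big((-1)^dR^{d-2}\big(R_z^2-RS_z^2\big)\Big).\tag{2.25}$$

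## 3. Enumeration formulas

### 3.1. Maps without leaves

Let $2g-2+r>0$. We denote by $N_g^{(d)}(\ell_1,\dots,\ell_r)$ the number, weighted by $1/|\mathrm{Aut}|$, of essentially $d$-irreducible maps of genus $g$ with no vertex of degree one and exactly $r$ labelled faces, of degrees $\ell_i\ge d$. As before, $\ell_1>d$ if $g=0$.

As in [5], we recover all maps by grafting trees. This preserves irreducibility exactly when no tree is put in a face of degree $d$. A face of degree $\ell$ grows to degree $n$ in $\frac\ell n\binom n{(n-\ell)/2}$ ways, the binomial being zero if $n-\ell$ is odd. Therefore $N_g^{(d)}$ is the derivative of $\mathcal F_g^{(d)}$ at zero with respect to $t_{\ell_1},\dots,t_{\ell_r}$, where
$$t_d=z,\qquad t_\ell=\sum_{n\ge\ell}\frac\ell n\binom n{(n-\ell)/2}x_n\quad(\ell>d).$$
The same coefficients occur in $x^{n-1}=\sum_\ell\frac\ell n\binom n{(n-\ell)/2}U_{\ell-1}(x)$. By (2.4) and (2.9), we thus have
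$$Y=\frac{\Lambda(x)}{\sqrt{x^2-4}}+p(x)+O(x^{-d-2}),\qquad \Lambda=4-x^2+\sum_{\ell\ge d}t_\ell T_\ell(x),\tag{3.1}$$
for some polynomial $p$ of degree less than $d$.

To eliminate $p$, introduce $C=U_d-U_{d-1}$, $\Phi=\frac12(T_{d+1}+T_d)=\frac12(2+x)C$, and the Christoffel–Darboux type kernel
$$\kappa(x,\xi)=\frac{T_d(x)U_d(\xi)-T_{d+1}(x)U_{d-1}(\xi)}{2(x-\xi)}=\frac{\Phi(x)C(\xi)+\Phi(-x)C(-\xi)}{2(x-\xi)} .$$
Its residue at $x=\xi$ is $1$. Write $\langle f\rangle=[x^{-1}]\,f/\sqrt{(x^2-4)\sigma}$.

Let $f$ be $\Phi(\pm\hat x)$ or $\kappa(\hat x,\xi)$. By (2.4), $f/\sqrt\sigma$ is a polynomial of degree at most $d$, up to $O(x^{-d-1})$. The last two terms of (3.1) then do not contribute to $[x^{-1}]\,Yf/\sqrt\sigma$. Comparing with (2.5), we obtain
$$\langle\Lambda\,\Phi(\pm\hat x)\rangle=0,\qquad M(\xi)=-\gamma\,\langle\Lambda\,\kappa(\hat x,\xi)\rangle.\tag{3.2}$$
With (2.7), these equations determine $N_g^{(d)}$ for $g\ge1$.

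For $g=0$, write $a_\pm=\pm(2+\delta_\pm)$ and $e_\ell^\pm=\langle T_\ell(x)\Phi(\pm\hat x)\rangle$. Any polynomial $q$ satisfies $[u^{-k}]q(x(u))=\frac12\gamma^k[x^{-1}]\,q\,T_k(\hat x)/\sqrt\sigma$. By (2.4), the coefficients of $t_\ell$ in the two equations (2.13) are therefore $\frac12\gamma^{d+1}\langle T_\ell(x)T_{d+1}(\hat x)\rangle$ and $\frac12\gamma^{-d}\langle T_\ell(x)T_d(\hat x)\rangle$. Substituting them for $\beta$ and $\alpha$ in the bilinear relation (2.17) gives
$$N_0^{(d)}(\ell_1,\dots,\ell_r)=\partial_{t_{\ell_4}}\cdots\partial_{t_{\ell_r}}\Big(\frac\gamma2\sum_\pm e^\pm_{\ell_1}e^\pm_{\ell_2}\,\partial_{t_{\ell_3}}\delta_\pm\Big)\Big|_{t=0}.\tag{3.3}$$

### 3.2. Quasi-polynomiality

Take $\Lambda=4-x^2+\sum_{i=1}^rs_iT_{\ell_i}(x)$, so that we must differentiate once in each $s_i$. We have $\gamma=1+(\delta_++\delta_-)/4$ and
$$\frac1{\sqrt{(x^2-4)\sigma}}=\frac1{x^2-4}\Big(1-\frac{\delta_+}{x-2}\Big)^{-1/2}\Big(1+\frac{\delta_-}{x+2}\Big)^{-1/2}.\tag{3.4}$$
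Put $\xi=\pm(2+\eta)$ and expand in $\delta_\pm$ and $\eta$. Each bracket becomes a sum of two residues, at $x=2$ and at $x=-2$. With
$$\lambda=(-1)^d(2d+1),\qquad C_j=\binom{d+j}{2j}=\frac1{4^j(2j)!}\prod_{i=1}^j\big(\lambda^2-(2i-1)^2\big),$$
the expansions needed to compute them are
$$\begin{gathered}C(2+h)=\sum_{j\ge0}C_jh^j,\qquad C(-2-h)=\lambda\sum_{j\ge0}\frac{C_jh^j}{2j+1},\\ T_\ell(\pm(2+h))=2(\pm1)^\ell\sum_{j\ge0}\frac{h^j}{(2j)!}\prod_{i=0}^{j-1}(\ell^2-i^2).\end{gathered}$$

Fix the parities of the $\ell_i$. Give degree $1$ to $\lambda$ and the $\ell_i$, and degree $-2$ to $h,\eta,\delta_\pm$ and the $s_i$. Write $f\preceq m$ if the coefficients of the series $f$ are polynomials in $\lambda$ and the $\ell_i^2$, and all its monomials have degree at most $m$.

At $x=2+h$ we have $\hat x=2+(h-\delta_+)/\gamma$, hence
$$T_{\ell_i}(x)\preceq0,\qquad\Lambda\preceq-2,\qquad\Phi(\hat x)\preceq0,\qquad\Phi(-\hat x)\preceq-1.$$
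For $\xi=2+\eta$, the numerator of $\kappa$ is $\preceq0$ and the inverse of its denominator is $\preceq2$. For $\xi=-2-\eta$, these bounds become $1$ and $0$. So $\kappa\preceq2$ in both cases. The factor (3.4) is $\preceq2$, and extracting $[h^{-1}]$ lowers degrees by $2$. The point $x=-2$ is symmetric.

It follows that $e^\pm_{\ell_i}\preceq0$, that $M(\pm(2+\eta))\preceq0$, and that
$$\pm\langle\Lambda\,\Phi(\pm\hat x)\rangle=-\delta_\pm+\sum_i(\pm1)^{\ell_i}s_i+\cdots\ \preceq-2,$$
where the dots are of order at least two in $(\delta,s)$. Solving (3.2) by iteration gives $\delta_\pm\preceq-2$ as series in the $s_i$. Substituting them preserves all the bounds. In particular $M_j^\pm\preceq2j$, and $M_0^\pm=1$ at $s=0$, so that $\mathcal F_g^{(d)}\preceq6g-6$ for $g\ge1$. For $g=0$, the expression in parentheses in (3.3) is $\preceq0$. Each derivative in an $s_i$ raises degrees by $2$. We have proved the following statement.

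*For given $g$, $r$ and parities of the $\ell_i$, the number $N_g^{(d)}(\ell_1,\dots,\ell_r)$ is given, for all $d\ge1$, by a single polynomial in $\lambda=(-1)^d(2d+1)$ and $\ell_1,\dots,\ell_r$. This polynomial is even in each $\ell_i$ and has total degree at most $6g-6+2r$.*

In particular, the formulas for odd $d$ follow from those for even $d$ by the reciprocity $d\to-1-d$.

### 3.3. Examples

The first orders of the above expansions are
$$\langle(4-x^2)\Phi(\hat x)\rangle=-\delta_++\tfrac{\lambda^2+1}{32}\delta_+^2+\tfrac18\delta_+\delta_-+\tfrac\lambda{16}\delta_-^2+\cdots,$$
$$e_\ell^+=1+\tfrac{4\ell^2-\lambda^2-3}{16}\,\delta_+-\tfrac{1+(-1)^\ell\lambda}8\,\delta_-+\cdots .$$
From (3.3), we get
$$N_0^{(d)}(\ell_1,\dots,\ell_4)=\frac14\sum_{i=1}^4\ell_i^2-\frac{3\lambda^2+2\varepsilon\lambda+7}{16},\tag{3.5}$$
where $\varepsilon=3$ if the $\ell_i$ all have the same parity, and $\varepsilon=-1$ if exactly two are odd. For instance $N_0^{(3)}(4,4,3,3)=2$, which counts the labellings of a tetrahedron with one subdivided edge.

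For triangulations of girth at least $3$ in the universal cover, we take $d=2$, $z=0$ and $x_n=0$ for $n>3$. The system (2.13) reduces to
$$R=1+S^2,\qquad S=y(1+S^2)^2 .\tag{3.6}$$
Here $M(\xi)=1-S\xi/\gamma$, so that $\mathcal F_1^{(2)}=\frac1{24}\log\frac{1+S^2}{1-3S^2}$. The rooted series is $3y\,\partial_y\mathcal F_1^{(2)}=S^2/(1-3S^2)^2$, in agreement with [11].

## 4. Constraining all cycles

We now turn to $\bar F^{(d)}_{g;n_1,\dots,n_r}$ for $g\ge1$. The substitution only removes short contractible cycles, so we must first count maps with no short non-contractible cycle. We sort maps into finitely many types according to their short geodesics. All types but one are counted by cutting, and the last one by subtraction.

Let $\mathbb A$ be the smallest $\mathbb Q$-algebra of series in $x_1,x_2,\dots$ which contains all the unconstrained $F_{g;n_1,\dots,n_r}$ with $g\ge0$ and $r\ge1$, and the inverse of each of its elements with non-zero constant term.

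### 4.1. Fillings and their types

A *frame* $\Sigma$ is a compact connected oriented surface whose boundary is non-empty and divided into labelled vertices and edges. Its *perimeter* is the number of these edges. A *filling* is a cellular decomposition of $\Sigma$ extending that of its boundary, up to homeomorphisms fixing the boundary. It has a weight $x_n$ per face of degree $n$. Cutting a surface along a graph $H$ which contains its boundary produces frames, the *pieces*. For a given number of edges, there are finitely many such $H$ up to homeomorphism.

The generating function of all fillings of $\Sigma$ lies in $\mathbb A$ (see also [14]). Indeed, take an unconstrained map with the genus and boundary lengths of $\Sigma$, and cut it along the contours of its boundaries. If these are disjoint cycles, we get a filling of $\Sigma$. Otherwise, either each remaining piece has a smaller perimeter, or the contours share vertices but no edges and there is a single piece, of larger Euler characteristic. The claim follows by induction on the perimeter, then on minus the Euler characteristic.

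Fix $k\ge1$. A filling is *wide* if its non-contractible closed paths have length at least $k$. A *class* is either a homotopy class of oriented paths between two boundary vertices, possibly equal, or a non-trivial free homotopy class of oriented closed paths. The shortest paths in a class $c$ are its *geodesics*, and $|c|$ is their length. The class is *short* if $|c|\le k$. The *type* of a wide filling is the list of its short classes with their lengths, up to homeomorphisms fixing the boundary. We write $Z_\tau$ for the generating function of wide fillings of type $\tau$. We shall use four properties.

**(i)** *Geodesics of short classes are simple paths or cycles.* Otherwise they would contain a non-contractible closed path shorter than $k$.

**(ii)** *A frame has finitely many types.* By Euler's formula [15, sect. 4.2], there is a bound $N(\Sigma)$ on the size of a family of pairwise non-homotopic simple curves which are disjoint, or which have the same two ends and are otherwise disjoint. Among the geodesics of length $j\le k$ joining any two given vertices, choose a maximal such family. Any other one is homotopic to a member, up to orientation, or passes through one of at most $Nk$ inner vertices of the members. In the latter case it splits there into two shorter geodesics. By induction on $j$, the number of homotopy classes of these geodesics is bounded in terms of $\Sigma$ and $k$.

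A maximal family of disjoint cycles then bounds in the same way the number of short free classes. The boundary together with one geodesic per short class is thus a graph of bounded size, and it determines the type.

**(iii)** *Types can be glued.* Suppose that the pieces cut out by $H$ carry wide fillings. A path splits into edges of $H$ and paths in the pieces, and each of the latter may be replaced by a geodesic of its piece. Consider the homotopy classes which are free or have their ends on $H$. Up to a homeomorphism fixing $H$, the types of the pieces determine which of them are short, and their lengths.

**(iv)** *Geodesics can be uncrossed.* Two geodesics of a short class $c$ have lifts with the same ends in the universal cover. If $c$ is free, they have instead closed lifts in the annular cover defined by $c$. These closed lifts are unique, since $\pi_1(\Sigma)$ is free and a simple curve is not a proper power. The left and right envelopes of the two lifts use only their edges, and each contains a path representing $c$. By (2.10) their total length is at most $2|c|$, so both are lifts of geodesics.

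In all the cuts below, the fundamental groups of the pieces inject into that of the surface. The pieces of a wide filling are therefore wide.

### 4.2. Making a boundary path strict

This step is similar to the trumpet decomposition of [10]. Let $s$ be a boundary path of $\Sigma$ of length at most $k$, whose ends may coincide, or a boundary component of length $k$ viewed as a free closed path. We consider the wide fillings in which $s$ is a geodesic, which is a property of their type.

A *parallel* of $s$ is a geodesic of its class which avoids the boundary vertices and edges outside $s$. We call $s$ *strict* if it is its only parallel. Let $Z^s_\tau$ count the fillings of type $\tau$ in which $s$ is strict.

A parallel is simple and homotopic to $s$, so the two enclose a *strip*. This strip is a chain of disks of perimeter at most $2|s|$, or possibly, in the free case, an annulus of perimeter $2k$. What lies beyond the strip is again a wide filling of $\Sigma$, with the parallel playing the role of $s$. By (iv), one parallel has a strip containing all the others, and it is the only one which is strict in the remaining filling. Cutting along it and using (iii), we get
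$$Z_\tau=Z^s_\tau+\sum_{\tau'}Q_{\tau\tau'}Z^s_{\tau'} .\tag{4.1}$$
Here $Q_{\tau\tau'}$ counts the non-empty strips which turn $\tau'$ into $\tau$, with a factor $1/k$ in the free case for the choice of an origin on the parallel. It is a polynomial in the series $Z$ of the above disks and annulus, and has no constant term. The finite system (4.1) can thus be inverted: *if the series $Z$ of $\Sigma$ and of these disks and annulus lie in $\mathbb A$, then so do the $Z^s_\tau$.*

### 4.3. Counting each type

Let us now prove that $Z_\tau\in\mathbb A$ for all $k$, $\Sigma$ and $\tau$. We use induction on $k$, and then on $\Sigma$. Frames are ordered lexicographically by genus, number of boundary components and perimeter.

The sum of the $Z_\tau$ over all types of $\Sigma$ lies in $\mathbb A$. For $k=1$ it counts all fillings. For $k>1$ it is the sum of the series at level $k-1$ over the types with no short free class.

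Call *atom* a short class of positive length whose geodesics all avoid the boundary, except at their ends if they have any. Atoms can be read from the type, since a geodesic passing through a boundary vertex amounts to a decomposition of the class at that vertex with additive lengths. If there is no atom, induction on the length shows that every short class has a geodesic inside the boundary. Hence at most one type has no atom, and it is enough to treat the others.

Suppose that $\tau$ has $a\ge1$ atoms, so that $aZ_\tau$ counts the fillings of type $\tau$ with a marked atom $c$. By (iv), $c$ has a unique geodesic whose lift is leftmost. Take any geodesic $\Gamma$ of $c$, with lift $\tilde\Gamma$, and cut along it. Let $\Sigma'$ be the piece on its left, and $s$ the left copy of $\Gamma$. Then $\Gamma$ is leftmost if and only if

- (a) no lifted geodesic of $c$ visits a vertex which lies strictly to the left of $\tilde\Gamma$ and projects to a vertex of $\Gamma$;
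- (b) $s$ is strict in $\Sigma'$.

Both conditions are clearly necessary. Conversely, if (a) holds, the leftmost lift cannot cross or touch another lift of $\Gamma$ away from $\tilde\Gamma$. It therefore stays in the lift of $\Sigma'$ adjacent to $\tilde\Gamma$ and projects to a parallel of $s$. By (b), this parallel is $s$.

Condition (a) only involves the lengths of short classes with ends on $H=\partial\Sigma\cup\Gamma$. By (iii), it depends only on $H$ and on the types of the pieces. So do the requirements that the filling have type $\tau$ and that $\Gamma$ be a geodesic of an atom. If $c$ is free, we choose an origin on $\Gamma$ and divide by $k$. Thus $aZ_\tau$ is a finite linear combination over $\mathbb Q$ of terms $Z^s_{\tau'}$ and $Z^s_{\tau'}Z_{\tau''}$, according to whether there are one or two pieces.

It remains to check that all the frames involved precede $\Sigma$.

- If $\Gamma$ does not separate, the cut lowers the genus or merges two boundary components.
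- If $\Gamma$ separates, each piece precedes $\Sigma$ in genus or in number of boundary components, unless the other piece is a disk (an annulus when $c$ is free). In that case $\Gamma$ is homotopic to the part of the boundary which it replaces. This part is strictly longer because $c$ is an atom, so the perimeter decreases.
- The disks in (4.1) precede $\Sigma$. If $\Sigma$ is itself a disk, this is because $\Gamma$ is strictly shorter than both boundary arcs joining its ends.
- The annulus in (4.1) occurs only when $c$ is free, in which case $\Sigma$ is not a disk. If $\Sigma$ is an annulus, both of its boundaries are longer than $k$.

By section 4.2, this completes the induction.

### 4.4. Back to irreducible maps

Consider a map of genus $g\ge1$ with one boundary $f$ of degree $n\ge d$, and puncture the surface inside $f$. Call the map *good* if every closed path of length at most $d$ is contractible in the punctured surface, apart from the contour of $f$ when $n=d$. The generating function $E_n$ of good maps lies in $\mathbb A$, as we now check.

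If $n>d$, cut along the contour of $f$. The complement of the interior of any piece other than $f$ is connected and contains the puncture, so the fundamental group of this piece injects. By (iii) with $k=d+1$, $E_n$ is a polynomial in the $Z_\tau$.

If $n=d$, the contour $s$ of $f$ is a cycle, as in (i). Take $k=d$. Then $E_d$ is the sum of the $Z^s_\tau$ over the types whose only short free classes are those of $s$ and of its reverse.

Next, goodness is compatible with each step $j\le d$ of section 2.2. In a good map, no $j$-disk strictly contains a lift of $f$, since its boundary would wind around the puncture. So $f$ is a face of the core, and the core is good.

Conversely, start from a good core and fill its inner $j$-valent faces. Take a closed path of length at most $d$ which is non-contractible in the punctured surface. By the girth condition, an excursion inside a filled face between two distinct corners is at least as long as either arc joining them along that face [2, sect. 3.1]. Replace each such excursion by an arc, and delete the excursions which return to the same corner. We get a homotopic path in the core which is no longer. For every choice of arcs, it must be the contour of $f$, with the same orientation. Since different choices give different paths, there was no excursion, and the filled map is good.

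The substitution $x_j\to X_j$ therefore turns $E_n$ into the series of good essentially $d$-irreducible maps. These are exactly the $d$-irreducible maps. Indeed, in a good map each cycle of length at most $d$ lifts to a cycle of the universal cover. Conversely, in a $d$-irreducible map, each non-backtracking closed path of length at most $d$ is the contour of a face of degree $d$. Hence
$$\bar F^{(d)}_{g;n}=E_n(X_1,\dots,X_d,x_{d+1},\dots),\qquad E_n\in\mathbb A.\tag{4.2}$$

Finally, bound the degrees by a large $\Delta$. Before substitution, let $\mathcal O$ be the ring of rational functions of $R,S,w_2,\dots,w_{\Delta-1}$ which are regular at $(1,0,\dots,0)$. By (2.3), it contains $x_1,\dots,x_\Delta$. This change of variables has a formal inverse, so its Jacobian is invertible and $\mathcal O$ is stable under the $\partial_n$. By (2.2), $\mathcal O$ contains the $F_n$. It also contains the $\partial_n\mathcal F_g$, because (2.7) is even in $\gamma$. Any given element of $\mathbb A$ therefore lies in $\mathcal O$ for $\Delta$ large enough.

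After substitution, the $w_k$ are polynomials in $R,S,x_{d+2},\dots,x_\Delta$ by (2.11). By (2.13), the rational functions of these variables which are regular at zero weights are again stable under the $\partial_n$. We may thus add boundaries to (4.2), and then set any weights to zero. We arrive at the following result.

*Let $d,g,r\ge1$ and $n_1,\dots,n_r\ge d$, and suppose that $x_n=0$ for $n>\Delta$. Then $\bar F^{(d)}_{g;n_1,\dots,n_r}$ is a rational function over $\mathbb Q$ of $x_{d+2},\dots,x_\Delta$ and of the solution $(R,S)$ of (2.13), regular at zero weights. In particular, it is algebraic.*

At $z=0$, this applies to maps of girth at least $d+1$. For example, the generating function of rooted triangulations of genus $g$ without loops or multiple edges is a rational function of the series $S=y(1+S^2)^2$ of (3.6).

## 5. The case $d=0$

Formula (2.23) also holds for unconstrained planar maps, with a weight $1+z$ per vertex, $y=x_1$ and $\rho=\log R$. Indeed $c_0=-S$ and $c_1=1-R$, so that (2.13) becomes the classical system
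$$R=1+z+\sum_{n\ge1}x_nRP_1(n-1),\qquad S=\sum_{n\ge1}x_nP_0(n-1).$$
Eq. (2.15) is known in this case [3,10], and the derivation of (2.23) used nothing else. We thereby extend the formula of Collet and Fusy [7] to any number of odd boundaries and to inner faces of any degree.

As a check, let all the $x_n$ with $n\ge2$ vanish. Then $R=1+z$, $S=y$, $\alpha_3=S^2+2R$ and $\beta_3=2RS$. At $z=y=0$, eq. (2.23) gives $F_{3,3,3,3}=3^4\cdot64=5184$, the known number of connected planar gluings of four labelled rooted triangles.

## 6. Concluding remarks

The only planar case left aside is that where all boundaries have degree $d$. It follows by differentiating in $z$ the series computed in [2, sect. 9.1].

The result of section 4 is less explicit than those of section 2. It gives a rational parametrization and a finite recursion, but no closed formula for $\bar F^{(d)}_{g;n_1,\dots,n_r}$. It would be interesting to carry out this recursion for simple triangulations of the torus.

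Finally, our proof of (2.23) is not bijective. We have no interpretation of its three terms by trees or slices, and no combinatorial explanation of the reciprocity $d\to-1-d$.
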